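# Multiplication of quantum integers: a counterexample, and a short proof of the corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov, Nathanson and Wang stated that every solution in $\mathbb Q(q)$ of $f_{mn}(q)=f_m(q)f_n(q^m)$ whose support contains two primes is, up to a monomial, a product of integer powers of quantum integers. As stated this is false: $f_n(q)=(2-q^n)/(2-q)$ is a counterexample. We give a short, elementary proof of the correct classification over every field. Up to a monomial, each solution is $g(q^n)/g(q)$ for a single rational function $g$. To find $g$, we average the orders of one function $f_N$ over the fibres of $z\mapsto z^N$ and round to the nearest integer. We then obtain the Borisov–Nathanson–Wang formula under a necessary and sufficient condition, which every polynomial solution satisfies.

## 1. Introduction

Let $K$ be a field. A *solution over $K$* is a sequence $(f_n)_{n\ge1}$ in $K(q)$, not identically zero, such that

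$$f_{mn}(q)=f_m(q)\,f_n(q^m)\qquad(m,n\ge1).\tag{1}$$

The basic example is the sequence of quantum integers $[n]_q=1+q+\dots+q^{n-1}$.

By (1), $f_{mn}\neq0$ if and only if $f_m\neq0$ and $f_n\ne0$. Hence the *support* $S=\{n:f_n\neq0\}$ consists of the positive integers whose prime factors all lie in $P=\{p\text{ prime}:f_p\ne0\}$. **Throughout, $P$ has at least two elements.**

The main theorem of Borisov, Nathanson and Wang [2, Theorem 2] asserts that every such solution over $\mathbb Q$ has the form

$$f_n(q)=\lambda(n)\,q^{t_0(n-1)}\prod_{r\in R}[n]_{q^r}^{\,t_r}\qquad(n\in S).\tag{2}$$

Here $\lambda$ is completely multiplicative and nonzero on $S$, the number $t_0$ is rational with $t_0(n-1)\in\mathbb Z$ for all $n\in S$, the set $R$ is a finite set of positive integers, and the $t_r$ for $r\in R$ are integers. We use the numbering of the arXiv version of [2].

### The printed statement is false

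For any $P$, put

$$f_n(q)=\frac{2-q^n}{2-q}\quad(n\in S),\qquad f_n=0\quad(n\notin S).\tag{3}$$

This is a solution over $\mathbb Q$, because

$$\frac{2-q^m}{2-q}\cdot\frac{2-q^{mn}}{2-q^m}=\frac{2-q^{mn}}{2-q}.$$

For $n\in S$ with $n>1$, the function $f_n$ has a pole at $q=2$. The right side of (2) is finite there, so (2) fails.

The error is in the proof of [2, Theorem 1], which claims that all nonzero zeros and poles of a solution are roots of unity. That proof infers $f_n(a)f_M(a^n)=0$ from $f_n(a)=0$. The inference fails when $a^n$ is a pole of $f_M$, as it is in (3).

So the statement cannot be proved as printed. We instead classify all solutions under the original hypotheses, and then prove the original conclusion in every case in which it is true.

### Results

**Theorem 1.** *Let $K$ be any field. The solutions over $K$ with support $S$ are exactly the sequences given on $S$ by*

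$$f_n(q)=\lambda(n)\,q^{t_0(n-1)}\,\frac{g(q^n)}{g(q)},\tag{4}$$

*where $\lambda:S\to K^\times$ is completely multiplicative, $t_0\in\mathbb Q$ satisfies $t_0(n-1)\in\mathbb Z$ for all $n\in S$, and $g\in K(q)$ satisfies $g(0)=1$. The solution determines $\lambda$, $t_0$ and $g$.*

**Theorem 2.** *Let $Y$ be the set of nonzero complex numbers that are not roots of unity. For a solution over $\mathbb Q$, the following are equivalent.*

- **(a)** *The solution has the form (2).*
- **(b)** *For at least one $n\in S$ with $n>1$, the function $f_n$ has no pole in $Y$.*
- **(c)** *For all $m,n\in S$ and $z\in Y$, the product $f_m(z)f_n(z^m)$ is not of the indeterminate form $0\cdot\infty$ or $\infty\cdot0$.*

*In particular, every polynomial solution over $\mathbb Q$ has the form (2).*

Condition (c) is the assumption made tacitly in [2]. Thus Theorem 2 also proves the statement of [2] if (1) is read as a pointwise identity in which all products are required to be defined.

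### Previous work and what is new

Nathanson [4] introduced equation (1) and split off the factor $\lambda(n)q^{t_0(n-1)}$. Step 1 below repeats his short argument.

The gap in [2] does not arise for polynomials, and for polynomial solutions over $\mathbb Q$ the argument of [2] is the simplest earlier proof I know. It locates the zeros by an iteration in the $\mathbb Q$-vector space $\overline K^\times/\text{torsion}$. It then uses a uniqueness lemma for multisets, a lemma on their largest elements, and a double induction. Nguyen studied other fields of characteristic zero in a series of papers, including [6], and gave a criterion in [7] for a solution over $\mathbb Q$ to consist of polynomials.

In characteristic zero, Theorem 1 can be deduced from a much deeper known result. After normalising so that $f_n(0)=1$, take $b\in P$ and form the power series $G=\prod_{i\ge0}f_b(q^{b^i})^{-1}$ (compare [5]). It satisfies $G(q^n)=f_n(q)G(q)$ for all $n\in S$. Adamczewski and Bell [1] proved that, in characteristic zero, a power series satisfying linear Mahler equations in two multiplicatively independent bases is rational. Hence $G$ is rational.

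Their proof uses Cobham's theorem and Chebotarev's theorem. The shorter proof of Schäfke and Singer [8] uses the local theory of $q$-difference systems, Fourier series, meromorphic continuation and a growth estimate. De Shalit and Gutiérrez [3] present it in the language of difference modules and cohomology. This is the simplest earlier route I know to a correct classification of all rational solutions.

The main contribution here is the **proof** of Theorem 1. Its core is one identity and one inequality between finite sums, namely (5) and (7) below. It uses no limits, no case analysis of the zeros, and no result from the papers above. Averaging over fibres is a standard device, being the push-forward of divisors divided by the degree. The point is that one average, followed by rounding, gives the exact answer.

The proof also works in positive characteristic, so it supplies the structure theorem over arbitrary fields requested at the end of [2]. I know of no earlier record of that case, of the counterexample, or of the equivalence in Theorem 2, although I have not been able to consult the full texts of Nguyen's papers.

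## 2. Proof of Theorem 1

Every sequence (4), extended by zero outside $S$, satisfies (1) by cancellation. We prove the converse.

Fix a prime $b\in P$ different from the characteristic of $K$. Let $\overline K$ be an algebraic closure of $K$, and put $X=\overline K^\times$. Write $\operatorname{ord}_z h$ for the order of a nonzero rational function $h$ at $z$, negative at a pole. For $v:X\to\mathbb Q$ with finite support, put $\|v\|=\sum_{z\in X}|v(z)|$. A sum over $w^N=z$ runs over the distinct solutions $w\in X$.

We use three elementary facts.

1. Each $z\in X$ has exactly $b$ distinct $b$-th roots, and $\operatorname{ord}_w h(q^b)=\operatorname{ord}_{w^b}h$ for $w\in X$.
2. For $N\ge1$ and $z\in X$, we have $\sum_{w^N=z}\operatorname{ord}_w h(q^N)=N\operatorname{ord}_z h$.
3. If $N$ is coprime to $b$, then $w\mapsto w^b$ maps the $N$-th roots of $z\in X$ bijectively onto the $N$-th roots of $z^b$.

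Facts 1 and 2 hold because $q^N-z$ has $N$ roots counted with multiplicity, all simple when $N=b$. Fact 3 holds because both sets are cosets of the group of $N$-th roots of unity, on which the $b$-th power map is an automorphism.

**Step 1: Normalise.** For $n\in S$, write uniquely $f_n=\lambda(n)q^{k_n}h_n$ with $\lambda(n)\in K^\times$, $k_n\in\mathbb Z$ and $h_n(0)=1$. By (1), $\lambda$ is completely multiplicative, the $h_n$ satisfy (1) on $S$, and

$$k_b+bk_n=k_{bn}=k_n+nk_b.$$

So $k_n=t_0(n-1)$ with $t_0=k_b/(b-1)$. Replacing $f_n$ by $h_n$, we may assume that $f_n(0)=1$ for all $n\in S$.

**Step 2: Average.** Put $d_n(z)=\operatorname{ord}_z f_n$ for $n\in S$ and $z\in X$. Choose $N\in S$ coprime to $b$ with $N>3\|d_b\|$. A large power of another prime of $P$ will do. Define

$$x(z)=\frac1N\sum_{w^N=z}d_N(w),\qquad \varepsilon(z)=\frac1N\sum_{w^N=z}d_b(w).$$

Both functions have finite support, and $\|\varepsilon\|\le\|d_b\|/N<\tfrac13$.

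By (1),

$$f_N(q)\,f_b(q^N)=f_b(q)\,f_N(q^b).$$

Take orders at $w$, sum over $w^N=z$, and divide by $N$. Apply Fact 2 to $f_b(q^N)$, and Facts 1 and 3 to $f_N(q^b)$. The result is

$$x(z)+d_b(z)=\varepsilon(z)+x(z^b)\qquad(z\in X).\tag{5}$$

**Step 3: Round.** Write $x=e+\rho$, where $e(z)$ is an integer nearest to $x(z)$. Both $e$ and $\rho$ have finite support, and (5) becomes

$$d_b(z)+e(z)-e(z^b)=\rho(z^b)-\rho(z)+\varepsilon(z).\tag{6}$$

The left side is an integer, so $\rho(z^b)\equiv\rho(z)-\varepsilon(z)\pmod{\mathbb Z}$. Since $|\rho(z^b)|\le\frac12$, no number in this residue class has smaller absolute value than $\rho(z^b)$. Hence $|\rho(z^b)|\le|\rho(z)|+|\varepsilon(z)|$. Summing over $z\in X$ and using that $z\mapsto z^b$ is $b$-to-one onto $X$, we get

$$b\,\|\rho\|\le\|\rho\|+\|\varepsilon\|.\tag{7}$$

As $b\ge2$, this gives $\|\rho\|\le\|\varepsilon\|<\frac13$. Each of the three terms on the right of (6) therefore has absolute value less than $\frac13$. Their sum is an integer, so it is zero. Thus

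$$d_b(z)=e(z^b)-e(z)\qquad(z\in X).\tag{8}$$

**Step 4: Read off $g$.** Define the finite product

$$g(q)=\prod_{z\in X}(1-q/z)^{e(z)},$$

and put $u_n(q)=f_n(q)g(q)/g(q^n)$ for $n\in S$. The $u_n$ satisfy (1) on $S$, and $u_n(0)=1$. By (8) and Fact 1, $u_b$ has no zero or pole in $X$, so $u_b=1$. Now (1) gives

$$u_n(q^b)=u_{bn}(q)=u_n(q).$$

If $u_n-1$ were nonzero, its order $j\ge1$ at $0$ would satisfy $bj=j$. So $u_n=1$, that is, $f_n(q)=g(q^n)/g(q)$ for all $n\in S$.

**Step 5: Uniqueness and coefficients.** Expand $g=\sum_{j\ge0}g_jq^j$, with $g_0=1$. For $j\ge1$, comparing coefficients of $q^j$ in $f_b(q)g(q)=g(q^b)$ expresses $g_j$ as a $K$-linear combination of $g_0,\dots,g_{j-1}$. So $g$ is unique and lies in $K[[q]]$.

Finally, write $Bg=A$ with $A,B\in\overline K[q]$ and $B(0)=1$. Apply a $K$-linear projection of $\overline K$ onto $K$ to every coefficient. This gives $B_1g=A_1$ with $A_1,B_1\in K[q]$ and $B_1(0)=1$. Hence $g\in K(q)$. ∎

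**Examples.** Take $K=\mathbb Q$. For $f_n=[n]_q$, the only nonzero value of $x$ is $x(1)=1-1/N$, and rounding gives $g=1-q$. For the counterexample (3), the nonzero values are $x(2)=1$ and $x(2^N)=-1/N$, and rounding gives $g=1-q/2$.

## 3. Proof of Theorem 2

The set $Y$ is closed under taking positive powers and roots. The functions (2) are finite and nonzero on $Y$, so (a) implies (b) and (c).

For the converses, write the solution in the form (4) with $g\in\mathbb Q(q)$. We show that either (a) holds, or both (b) and (c) fail.

*Suppose that $g$ has no zero or pole in $Y$.* Then $g$ is a constant times a product of integer powers of cyclotomic polynomials. As in [2], we use the Möbius formula $\Phi_k(q)=\pm\prod_{r\mid k}(1-q^r)^{\mu(k/r)}$. Together with $g(0)=1$, it gives

$$g(q)=\prod_{r\in R}(1-q^r)^{t_r}$$

with $R$ finite and $t_r\in\mathbb Z$. Since $(1-q^{rn})/(1-q^r)=[n]_{q^r}$, formula (4) becomes (2).

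*Suppose that $g$ has order $c\neq0$ at some $y\in Y$.* Let $n\in S$ with $n>1$ be arbitrary. For each $k\ge1$, choose $w_k$ with $w_k^{n^k}=y$. Because $y\in Y$, the points $w_k$ are pairwise distinct, and so are the points $y^{n^k}$. We may therefore fix $k$ such that $g$ is finite and nonzero at both $w=w_k$ and $y^M$, where $M=n^k$. By (4),

$$\operatorname{ord}_w f_M=c,\qquad \operatorname{ord}_y f_M=-c.$$

So $f_M(w)f_M(w^M)$ is indeterminate, and (c) fails. Moreover, $f_M(q)=\prod_{i=0}^{k-1}f_n(q^{n^i})$ has a pole in $Y$, at $w$ or at $y$. Hence $f_n$ has a pole in $Y$. As $n$ was arbitrary, (b) fails. ∎

## 4. Polynomial solutions over any field

The paper [2] also asks which solutions consist of polynomials. Theorem 1 answers this over every field.

**Corollary 3.** *The solution (4) consists of polynomials if and only if $t_0\ge0$, $g$ is a polynomial, and $g(q)$ divides $g(q^p)$ for every $p\in P$. In that case every root of $g$ is a root of unity.*

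*Proof.* If the conditions hold, then every $f_p$ is a polynomial, and by (1) so is every $f_n$.

Conversely, suppose that all $f_n$ are polynomials. The quotient $g(q^p)/g(q)$ takes the value $1$ at $0$. So (4) shows that $t_0\ge0$ and that this quotient is a polynomial for each $p\in P$.

Take $b$ as in Section 2. If $z\in X$ is a pole of $g$, then each of its $b$-th roots is a pole of $g(q^b)$, and hence of $g$. The number $s$ of distinct poles of $g$ in $X$ thus satisfies $s\ge bs$. So $s=0$, and $g$ is a polynomial.

Finally, since $g(q)$ divides $g(q^b)$, the roots of $g$ form a finite subset of $X$ that is closed under $z\mapsto z^b$. They are therefore roots of unity. ∎
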